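\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{The Central Path Is Short:\\ Simpler Interior Point Methods for M-Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vladu (STOC 2025) showed that a log-barrier interior point method needs only $\widetilde O(n^{1/3})$ iterations for two problems on a symmetric M-matrix: (1) diagonal scaling to unit row sums, and (2) quadratic minimization over the non-negative orthant. We give short, self-contained proofs of both results. For scaling, a three-line comparison shows that plain Newton steps converge from every positive point, and $O(\log n+\log\log\frac1\eps)$ linear solves suffice. For quadratic minimization, a single differential inequality bounds the $\ell_3$ length of the central path, and this length bounds the number of iterations. The second bound includes a necessary correction to the logarithmic factor of the original. Separately, we show that if the barrier may be reweighted, then $O(\log n)$ solves suffice to halve the duality gap.
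\end{abstract}

\section{Introduction}

The general theory of interior point methods (IPMs) guarantees that $O(\sqrt n)$ Newton steps halve the duality gap of a problem with $n$ non-negativity constraints \cite{NN94}. Better bounds are rare. Those known for network flows \cite{Mad13,Mad16} are obtained by modifying the instance or the barrier during the run.

Vladu \cite{Vla25} found a setting in which the unmodified logarithmic barrier does better. It is that of \emph{symmetric M-matrices}, the positive definite matrices with no positive entry off the diagonal. He obtained $\widetilde O(n^{1/3})$ iterations for each of the following problems.

\paragraph{Matrix Scaling (\texttt{MS}).}
\begin{itemize}
\item \textbf{Input:} An $n\times n$ symmetric M-matrix $A$ and an accuracy $\eps>0$.
\item \textbf{Output:} Some $x>0$ whose diagonal matrix $X$ satisfies $\norm{XAX1-1}_2\le\eps$.
\end{itemize}

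\paragraph{Quadratic Optimization (\texttt{QO}).}
\begin{itemize}
\item \textbf{Input:} $A$ and $\eps$ as above, and $b\in\R^n$, defining $f(x)=\frac12x^\top Ax-b^\top x$.
\item \textbf{Output:} Some $x>0$ with $f(x)\le\min_{y\ge0}f(y)+\eps$.
\end{itemize}

For positive semidefinite matrices, \texttt{MS} goes back to Khachiyan and Kalantari \cite{KK92}. For M-matrices, Liu, Sidford and Tu \cite{LST26} recently reduced the iteration count to a polylogarithm, by following a well-chosen central path within an $\ell_\infty$ neighborhood. They point out that their argument does not extend to \texttt{QO}.

\texttt{QO} captures $\ell_2$ flow diffusion \cite{FWY20}, which has a nearly linear time algorithm based on graph techniques \cite{CPW21}. As far as we know, Vladu's is the only earlier proof that an IPM solves \texttt{QO} in fewer than $\sqrt n$ iterations. It tracks a potential function across finite steps. This takes a stability lemma, matrix perturbation and energy estimates for each direction of travel, and a charging argument between long and short steps.

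In this paper we show that these ingredients can all be dropped, and that \texttt{MS} requires no path following at all.

\subsection{Our Results}

The first two theorems are the two main theorems of \cite{Vla25}. Both concern the standard logarithmic barrier. One predictor-corrector iteration is here a single Newton step, and we never assume that an iterate is exactly centered. As in \cite{Vla25}, linear systems are solved exactly. In asymptotic bounds, $\log y$ stands for $\ln(2+y)$.

\begin{thm}\label{thm:ms}
Algorithm \ref{alg:ms} solves \texttt{MS} using two linear solves in $A$ and
\[
O\left(\log n+\log\log\frac{\min\{1,\norm{A1-1}_2\}}{\eps}\right)
\]
Newton steps. In particular, it takes $O\big(n^{1/3}\log\frac{\norm{A1-1}_2}{\eps}\big)$ iterations.
\end{thm}

\begin{thm}\label{thm:qo}
Algorithm \ref{alg:qo} solves \texttt{QO} in $O\big(n^{1/3}\log\frac{b^\top A^{-1}b}{\eps}\big)$ predictor-corrector iterations.
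\end{thm}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Procedure{Scale}{$A,\eps$}
\State \textbf{if} $\norm{A1-1}_2\le1/2$ \textbf{then} $x\gets1$ \textbf{else} $v\gets A^{-1}1$, $x\gets\sqrt{v\cdot A^{-1}(1/v)}$
\While{$\norm{XAX1-1}_2>\eps$}
\State $x\gets x\left(1+(XAX+I)^{-1}(1-XAX1)\right)$\Comment{Newton step.}
\EndWhile
\State\Return $x$
\EndProcedure
\end{algorithmic}
\caption{Scaling by Newton steps. Operations on vectors are entrywise.}\label{alg:ms}
\end{algorithm}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Procedure{Minimize}{$A,b,\eps$}
\State $x\gets\textsc{Scale}(A,1/16)$, $t\gets0$, $T\gets\sqrt{n/\eps}$
\While{$t<T$}
\State $\rho_{\rm c}\gets(XAX+I)^{-1}\left(1-x(Ax-tb)\right)$\Comment{Corrector direction.}
\State $\rho_{\rm p}\gets(XAX+I)^{-1}Xb$\Comment{Predictor direction.}
\State Let $\delta$ be the largest number in $[0,T-t]$ with $\norm{\rho_{\rm c}+\delta\rho_{\rm p}}_3\le1/4$.
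\State $x\gets x(1+\rho_{\rm c}+\delta\rho_{\rm p})$, $t\gets t+\delta$
\EndWhile
\State\Return $x/T$
\EndProcedure
\end{algorithmic}
\caption{Quadratic optimization by path following.}\label{alg:qo}
\end{algorithm}

Theorem \ref{thm:ms} contains Vladu's scaling bound as printed. His bound for \texttt{QO} is printed with $\norm{A1-1}_2+\norm b_2$ in place of $b^\top A^{-1}b$ inside the logarithm. We do not prove that form in general, and it fails for his method already when $n=1$ (Remark \ref{rem:log}). Since $b^\top A^{-1}b\le\norm b_2^2/\lambda_{\min}(A)$, the correction adds at most $\log(\norm b_2/\lambda_{\min}(A))$ to the logarithm. His running time bound \cite[Corollary 3]{Vla25} already suppresses this quantity.

The third theorem is an addition, which the proofs of the first two do not use. It shows that the factor $n^{1/3}$ disappears once the barrier may carry weights.

\begin{thm}\label{thm:weighted}
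An interior point method with a weighted logarithmic barrier solves \texttt{QO} using $O\big(\log n\cdot\log\frac{\norm b_2^2}{\eps\lambda_{\min}(A)}\big)$ linear solves, each in $A$ plus a non-negative diagonal matrix.
\end{thm}

This meets even the printed bound of \cite{Vla25} whenever $\norm b_2/\lambda_{\min}(A)\le\exp(n^{1/3}/\log n)$.

\subsection{Notation and Overview of the Proofs}

We parametrize the barrier objective as in \cite{LST26}. For $t\ge0$ let
\[
G_t(x)=\tfrac12x^\top Ax-t\,b^\top x-\sum_i\ln x_i\,.
\]
This function has a positive definite Hessian, and it blows up at infinity and at the boundary of the orthant. So it has a unique minimizer $x_t>0$, characterized by
\begin{equation}\label{eq:central}
Ax_t-tb=1/x_t\,.
\end{equation}
By the implicit function theorem, the \emph{central path} $t\mapsto x_t$ is smooth. Its starting point $x_0$ is the exact solution of \texttt{MS}. For $t>0$, the point $x_t/t$ minimizes $f(x)/\mu-\sum_i\ln x_i$ with $\mu=1/t^2$, so it is the usual $\mu$-central point.

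For \texttt{MS}, we compare a Newton iterate with $x_0$ entry by entry. If the two agree within a factor $\gamma$, then after one step they agree within a factor $(\gamma+1/\gamma)/2$. This is a quantitative form of the classical monotone convergence of Newton's method \cite{OR70}. Our starting point comes from one step of the symmetric Sinkhorn iteration \cite{KRU14}, applied to $A^{-1}$.

For \texttt{QO}, we use Vladu's potential $1^\top(XAX+I)^{-1}1$, which he adapted from M\k{a}dry \cite{Mad13,Mad16}. Two observations are also his: the derivative of this potential contains a sum of cubes, and the M-matrix property controls their signs. Most of his proof is spent carrying these facts over to finite steps. We instead integrate the derivative along the exact path, and obtain a bound on the $\ell_3$ length of the curve $\ln x_t$. The algorithm then enters only through the triangle inequality. Counting iterations by an integral along the central path is an old idea \cite{SSZ91,NT02}.

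\section{Preliminaries}

Products, quotients, powers, logarithms and inequalities of vectors are entrywise. The all-ones vector is $1$, and $X,U,W$ are the diagonal matrices of $x,u,w$. By convexity, $f(x)-f(y)\le\ip{x-y}{Ax-b}$ for all $x,y$. This gives the duality gap bound
\begin{equation}\label{eq:gap}
f(x)-\min_{y\ge0}f(y)\le\ip{x}{Ax-b}\qquad\text{whenever }Ax-b\ge0\,.
\end{equation}

\subsection{M-matrices}

If $A$ is a symmetric M-matrix, then so is $XAX+W$ for all $x>0$ and $w\ge0$. We need only the following standard property.

\begin{fact}[maximum principle]\label{fact:max}
Let $M$ be a symmetric M-matrix. If $(Mh)_i\ge0$ for every $i$ with $h_i<0$, then $h\ge0$. In particular, $M^{-1}\ge0$ entrywise.
\end{fact}

\begin{proof}
Split $h=h_+-h_-$ into positive and negative parts. Their supports are disjoint, so $h_-^\top Mh_+\le0$. Hence $h_-^\top Mh_-=h_-^\top Mh_+-h_-^\top Mh\le0$, which forces $h_-=0$.
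\end{proof}

\subsection{Newton steps}

For $x>0$ define the \emph{residual} and the \emph{congestion vector}
\[
r_{x,t}=1-x(Ax-tb)\,,\qquad\rho_{x,t}=(XAX+I)^{-1}r_{x,t}\,.
\]
The Newton step for $G_t$ is $x'=x(1+\rho_{x,t})$. Equivalently,
\begin{equation}\label{eq:newton}
(A+X^{-2})\,x'=tb+2/x\,.
\end{equation}
Its local convergence is standard; see also \cite[Section 3]{Vla25}.

\begin{lem}[local convergence]\label{lem:newton}
The Newton step satisfies $r_{x',t}=\rho_{x,t}^2$. If $\norm{r_{x,t}}_2\le\eta<1$, then $k$ Newton steps lead to a positive point whose residual has $\ell_2$ norm at most $\eta^{2^k}$, and
\[
\norm{\ln x-\ln x_t}_2\le\eta/(1-\eta)^2\,.
\]
\end{lem}

\begin{proof}
Write $\rho=\rho_{x,t}$. By \eqref{eq:newton}, $Ax'-tb=(1-\rho)/x$, so $r_{x',t}=1-(1+\rho)(1-\rho)=\rho^2$. Since $XAX+I\succeq I$, we have $\norm\rho_2\le\norm{r_{x,t}}_2\le\eta$. Thus $x'>0$ and $\norm{r_{x',t}}_2\le\eta^2$, and we may iterate. Step $k=0,1,\dots$ moves $\ln x$ by at most $\eta^{2^k}/(1-\eta)$ in $\ell_2$, and these bounds sum to at most $\eta/(1-\eta)^2$. So the iterates converge to a positive point with zero residual, which must be $x_t$.
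\end{proof}

\section{Scaling M-matrices}

In this section $t=0$, and the target is the point $x_0$ with $Ax_0=1/x_0$. We say that $x$ is \emph{$\gamma$-close} if $x_0/\gamma\le x\le\gamma x_0$.

\begin{lem}[global convergence]\label{lem:global}
If $x$ is $\gamma$-close, then its Newton step $x'$ is $\frac12(\gamma+1/\gamma)$-close.
\end{lem}

\begin{proof}
By \eqref{eq:newton} and \eqref{eq:central},
\[
(A+X^{-2})\,x'=\frac2x\,,\qquad(A+X^{-2})\,x_0=\frac1x\left(\frac{x}{x_0}+\frac{x_0}{x}\right).
\]
The entries of the last bracket lie in $[2,\gamma+1/\gamma]$. As $(A+X^{-2})^{-1}\ge0$, we get $x'\le x_0\le\frac12(\gamma+1/\gamma)\,x'$.
\end{proof}

So any positive starting point works. The next lemma supplies one whose quality depends only on $n$.

\begin{lem}[starting point]\label{lem:start}
If $v>0$ and $Av\ge0$, then $\sqrt{v\cdot A^{-1}(1/v)}$ is $\sqrt n$-close.
\end{lem}

\begin{proof}
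Let $K=A^{-1}$ and fix $i$. The vector $h=(K_{ii}/v_i)v-Ke_i$ has $h_i=0$ and $(Ah)_j\ge0$ for $j\ne i$. By Fact \ref{fact:max}, $h\ge0$, so $0\le v_iK_{ij}/v_j\le K_{ii}$ for all $j$, with equality on the right for $j=i$. Summing over $j$ shows that the $i$-th entry of $v\cdot K(1/v)$ lies in $[K_{ii},nK_{ii}]$. The same holds with $x_0$ in place of $v$, and $x_0\cdot K(1/x_0)=x_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ms}]
Let $\eta=\norm{A1-1}_2$. If $\eta\le1/2$, then by Lemma \ref{lem:newton} the error after $k$ steps is at most $\eta^{2^k}\le\eta\,2^{1-2^k}$, so $O(\log\log\frac\eta\eps)$ steps suffice.

Otherwise, Lemma \ref{lem:start} applies to $v=A^{-1}1>0$. By Lemma \ref{lem:global}, the $k$-th iterate is $\gamma_k$-close, where $\gamma_0=\sqrt n$ and
\[
\gamma_{k+1}-1=\frac{(\gamma_k-1)^2}{2\gamma_k}\le\frac12\min\left\{\gamma_k-1,(\gamma_k-1)^2\right\}.
\]
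The step from this iterate has $|\rho|\le\gamma_k^2-1$, so it leaves the error $\norm{\rho^2}_2\le\sqrt n(\gamma_k^2-1)^2$. After $O(\log n)$ steps we have $\gamma_k-1\le1/2$, and after $O(\log\log\frac n\eps)$ more the error is at most $\eps$. The total is $O(\log n+\log\log\frac1\eps)$, which is the claimed bound because $\eta>1/2$.
\end{proof}

\section{M-matrix Quadratic Optimization}

We measure the central path by its length
\[
L(T)=\int_0^T\norm{\frac{d}{dt}\ln x_t}_3dt\,.
\]

\subsection{Following the central path}

\begin{lem}[iterations versus length]\label{lem:steps}
The loop of Algorithm \ref{alg:qo} maintains $x>0$ and $\norm{r_{x,t}}_2\le1/16$, and it stops within $1+18L(T)$ iterations.
\end{lem}

\begin{proof}
The invariant holds at the start. It gives $\norm{\rho_{\rm c}}_3\le\norm{\rho_{\rm c}}_2\le1/16$, so $\delta$ is well defined. The vector $\rho=\rho_{\rm c}+\delta\rho_{\rm p}$ equals $\rho_{x,t+\delta}$, so the update $x'=x(1+\rho)>0$ is a Newton step for $G_{t+\delta}$. By Lemma \ref{lem:newton}, the new residual has norm $\norm{\rho^2}_2\le\norm\rho_3^2\le1/16$. By the same lemma, $\ln x$ is always within $16/225<1/14$ of $\ln x_t$ in $\ell_2$, and hence in $\ell_3$.

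Every iteration that does not reach $T$ has $\norm\rho_3=1/4$. Since $|\ln(1+\rho)|\ge\frac45|\rho|$,
\[
L(t+\delta)-L(t)\ge\norm{\ln x_{t+\delta}-\ln x_t}_3\ge\norm{\ln(1+\rho)}_3-\frac2{14}\ge\frac15-\frac17>\frac1{18}\,.\qedhere
\]
\end{proof}

\subsection{Bounding the length using a potential function}

\begin{lem}[length lemma]\label{lem:length}
Let $B=b^\top A^{-1}b$. For every $\tau>0$,
\[
L(\tau)-L(\tau/e)\le(3n)^{1/3}\min\{1,\tau^2B/n\}^{1/6}\,.
\]
\end{lem}

\begin{proof}
Write $x=x_t$, $H=XAX+I$ and $p=H^{-1}1$. A dot denotes the derivative with respect to $\ln t$, and $u=\dot x/x$ is the velocity of $\ln x$. Differentiating \eqref{eq:central} gives $Hu=tXb$, while \eqref{eq:central} itself gives $tXb=(H-2I)1$. Therefore
\[
u=(I-2H^{-1})1=1-2p\le1\,,
\]
where the inequality is Fact \ref{fact:max}. As $H\succeq I$, we have $\norm u_2^2\le n$, and also $\norm u_2^2\le u^\top Hu=t^2b^\top(A+X^{-2})^{-1}b\le t^2B$. So for $t\le\tau$,
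\[
\norm u_1\le m:=n\min\{1,\tau^2B/n\}^{1/2}\,.
\]

Consider the potential $\Phi=\ip1u=n-2\cdot1^\top H^{-1}1$, which lies in $[-m,m]$. We have $\dot H=UXAX+XAXU$, $XAXp=1-p$ and $4p(1-p)=1-u^2$. Hence
\[
\dot\Phi=2p^\top\dot Hp=4\ip{up}{1-p}=\sum_i\left(u_i-u_i^3\right).
\]
Every real $a\le1$ satisfies $|a|^3\le a-a^3+|a|$. This is an equality for $a\le0$, and it says $a^3\le a$ on $[0,1]$. It follows that
\begin{equation}\label{eq:key}
\norm u_3^3\le\dot\Phi+m\,.
\end{equation}
Between $\tau/e$ and $\tau$, the variable $\ln t$ covers an interval of length one. By H\"older's inequality and \eqref{eq:key},
\[
L(\tau)-L(\tau/e)=\int\norm u_3\,d\ln t\le\left(\int\norm u_3^3\,d\ln t\right)^{1/3}\le(3m)^{1/3}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qo}]
The last Newton step leaves a residual $r=\rho^2$ with $0\le r<1$. So the output $z=x/T>0$ satisfies $z(Az-b)=(1-r)/T^2>0$. By \eqref{eq:gap}, its error is at most $n/T^2=\eps$.

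The call to \textsc{Scale} takes $O(\log n)$ steps by Theorem \ref{thm:ms}. Summing Lemma \ref{lem:length} over $\tau=Te^{-k}$ gives
\[
L(T)\le(3n)^{1/3}\sum_{k\ge0}\min\{1,e^{-2k}B/\eps\}^{1/6}=O\left(n^{1/3}\log\frac B\eps\right),
\]
because $O(\log\frac B\eps)$ terms equal $1$ and the rest decay geometrically. Lemma \ref{lem:steps} completes the proof.
\end{proof}

We close the section with two remarks on the algorithms of \cite{Vla25}.

\begin{rem}[the original step rule]
The length lemma also bounds the main loop of Vladu's quadratic IPM, under his convention of exact recentering. His predictor is a Newton step with $\norm\rho_3=\alpha\in[\frac1{32},\frac1{16}]$. By Lemma \ref{lem:newton}, consecutive points $\ln(x_t/t)$ are at $\ell_3$ distance at least $\frac{\alpha}{1+\alpha}-\frac{\alpha^2}{(1-\alpha^2)^2}\ge\frac1{64}$. This curve has velocity $u-1$, so its length between $\tau/e$ and $\tau$ is at most $(3n)^{1/3}+n^{1/3}$. Hence his loop halves $\mu=1/t^2$ in $O(n^{1/3})$ iterations.
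\end{rem}

\begin{rem}[the logarithmic factor]\label{rem:log}
Take $n=1$, $A=a^2$, $b=a$ and $\eps=1/4$, and let $a\to0^+$. The ratio $(\norm{A1-1}_2+\norm b_2)/\eps$ stays bounded. The optimum is $-1/2$, so every valid output has $x\ge1/(4a)$. Vladu's method starts at $x=1$ and uses only $\mu=\Omega(1)$. Since $x(b-Ax)\le1/4$, each predictor or corrector step multiplies $x$ by at most $2+1/(4\mu)$. So $\Omega(\log\frac1a)$ steps are needed. The discrepancy comes from the initialization lemma in \cite[Section 4]{Vla25}, where a factor $X$ in front of the gradient is omitted.
\end{rem}

\section{Faster Quadratic Optimization by Reweighting}

We now prove Theorem \ref{thm:weighted}, using only Fact \ref{fact:max} and \eqref{eq:gap}. Call $x$ \emph{interior} if $x>0$ and $Ax-b>0$. For such a point let $c=x(Ax-b)$, and let $g=\ip1c$ be its duality gap. Given weights $w>0$, the Hessian of $f(x)-\sum_iw_i\ln x_i$ is $A+WX^{-2}$. It defines the predictor direction
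\[
\rho=X^{-1}(A+WX^{-2})^{-1}\nabla f(x)=(XAX+W)^{-1}c\ \ge0\,.
\]

We raise the weights of congested coordinates and control the total weight by an energy, as in \cite{CKMST11,Mad13,EV19}. What is special to M-matrices is that raising one weight never increases the congestion anywhere else.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State $c\gets x(Ax-b)$, $g\gets\ip1c$, $w\gets\frac12\left(c+\frac gn1\right)$
\While{$\rho=(XAX+W)^{-1}c$ has an entry larger than $2$}
\State Double $w_i$ for every $i$ with $\rho_i>2$.
\EndWhile
\State\Return $x'=x(1-\rho/3)$
\end{algorithmic}
\caption{One reweighted iteration from an interior point $x$.}\label{alg:weighted}
\end{algorithm}

\begin{lem}[reweighting]\label{lem:weights}
The loop of Algorithm \ref{alg:weighted} maintains $\ip1w\le3g$ and stops within $\log_2(6n)$ rounds.
\end{lem}

\begin{proof}
Suppose that a round changes $(w,\rho)$ to $(w',\rho')$. Let $S=\{i:\rho_i>2\}$ and $S'=\{i:\rho_i'>2\}$. By Fact \ref{fact:max},
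\[
\rho-\rho'=(XAX+W')^{-1}\left((w'-w)\rho\right)\ge0\,,
\]
so $S'\subseteq S$. Taking the inner product with $c$ gives
\[
\ip c\rho-\ip c{\rho'}=\sum_{i\in S}w_i\rho_i\rho_i'\ge4\sum_{i\in S'}w_i=2\sum_{i\in S'}w_i'\,.
\]
Thus the weight added in the next round is at most half the drop of the energy $\ip c\rho$ in this one. The energy is non-negative, and initially it is at most $\sum_ic_i^2/w_i\le2g$. The total weight starts at $g$, the first round adds at most $g$, and all later rounds together add at most $g$.

Since the sets are nested, a weight that is doubled in the $k$-th round has been doubled $k$ times. Hence $2^kg/(2n)\le3g$.
\end{proof}

\begin{lem}[progress]\label{lem:progress}
The point $x'$ is interior, and its gap is at most $\frac{11}{12}g$.
\end{lem}

\begin{proof}
Since $\rho\le2$, we have $x'>0$. Let $q=XAX\rho=c-w\rho$. Then $x(Ax'-b)=c-\frac13q=\frac23c+\frac13w\rho>0$, so $x'$ is interior. Using $\ip\rho q\ge0$ and $\rho-\rho^2\le\frac14$, its gap is
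\[
\ip{1-\tfrac13\rho}{c-\tfrac13q}=\tfrac23g+\tfrac13\ip w{\rho-\rho^2}-\tfrac29\ip\rho q\le\tfrac23g+\tfrac1{12}\ip1w\le\tfrac{11}{12}g\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
If $b=0$, output a small multiple of $1$. Otherwise let $h=|b|+n^{-1/2}\norm b_21$. The point $x=A^{-1}h$ is interior, and its gap is $\ip{A^{-1}h}{h-b}\le6\norm b_2^2/\lambda_{\min}(A)$. Repeat Algorithm \ref{alg:weighted} until the gap is at most $\eps$. The result is valid by \eqref{eq:gap}, and Lemmas \ref{lem:weights} and \ref{lem:progress} bound the number of solves.
\end{proof}

\section{Discussion and Outlook}

The exponent $1/3$ comes from inequality \eqref{eq:key}, which concerns only the central path. We leave three questions open.
\begin{itemize}
\item \textbf{Tightness:} Does the unweighted central path ever force $\Omega(n^{1/3})$ Newton steps to halve $\mu$, whatever the step rule? With Theorem \ref{thm:weighted}, this would separate weighted from unweighted barriers.
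\item \textbf{Approximate solvers:} Our systems become diagonally dominant after one common rescaling \cite{AJSS19}, as do those of \cite{Vla25}. Theorem \ref{thm:weighted} therefore suggests nearly linear work and polylogarithmic depth for \texttt{QO}. A proof requires an analysis of solver errors, which \cite{LST26} provide for their scaling algorithm and which we have not carried out.
\item \textbf{Other matrices:} The length lemma uses the sign pattern of $A$ only to obtain $u\le1$, and any constant upper bound would serve. Which other positive definite matrices admit such a bound?
\end{itemize}

\begin{thebibliography}{CKMST11}

\bibitem[AJSS19]{AJSS19}
A.~Ahmadinejad, A.~Jambulapati, A.~Saberi, and A.~Sidford.
Perron--Frobenius theory in nearly linear time: Positive eigenvectors, M-matrices, graph kernels, and other applications. In \emph{SODA}, 2019.

\bibitem[CKMST11]{CKMST11}
P.~Christiano, J.~A. Kelner, A.~M\k{a}dry, D.~A. Spielman, and S.-H. Teng.
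Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. In \emph{STOC}, 2011.

\bibitem[CPW21]{CPW21}
L.~Chen, R.~Peng, and D.~Wang.
$\ell_2$-norm flow diffusion in near-linear time. In \emph{FOCS}, 2021. arXiv:2105.14629.

\bibitem[EV19]{EV19}
A.~Ene and A.~Vladu.
Improved convergence for $\ell_\infty$ and $\ell_1$ regression via iteratively reweighted least squares. In \emph{ICML}, 2019. arXiv:1902.06391.

\bibitem[FWY20]{FWY20}
K.~Fountoulakis, D.~Wang, and S.~Yang.
$p$-norm flow diffusion for local graph clustering. In \emph{ICML}, 2020.

\bibitem[KK92]{KK92}
L.~Khachiyan and B.~Kalantari.
Diagonal matrix scaling and linear programming. \emph{SIAM Journal on Optimization}, 2(4):668--672, 1992.

\bibitem[KRU14]{KRU14}
P.~A. Knight, D.~Ruiz, and B.~U\c{c}ar.
A symmetry preserving algorithm for matrix scaling. \emph{SIAM Journal on Matrix Analysis and Applications}, 35(3):931--955, 2014.

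\bibitem[LST26]{LST26}
C.-H. Liu, A.~Sidford, and T.-W. Tu.
Near-optimal parallel $M$-matrix scaling. arXiv:2610.22302, 2026.

\bibitem[Mad13]{Mad13}
A.~M\k{a}dry.
Navigating central path with electrical flows: From flows to matchings, and back. In \emph{FOCS}, 2013.

\bibitem[Mad16]{Mad16}
A.~M\k{a}dry.
Computing maximum flow with augmenting electrical flows. In \emph{FOCS}, 2016.

\bibitem[NN94]{NN94}
Yu.~Nesterov and A.~Nemirovskii.
\emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.

\bibitem[NT02]{NT02}
Yu.~Nesterov and M.~J. Todd.
On the Riemannian geometry defined by self-concordant barriers and interior-point methods. \emph{Foundations of Computational Mathematics}, 2(4):333--361, 2002.

\bibitem[OR70]{OR70}
J.~M. Ortega and W.~C. Rheinboldt.
\emph{Iterative Solution of Nonlinear Equations in Several Variables}. Academic Press, 1970.

\bibitem[SSZ91]{SSZ91}
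G.~Sonnevend, J.~Stoer, and G.~Zhao.
On the complexity of following the central path of linear programs by linear extrapolation II. \emph{Mathematical Programming}, 52:527--553, 1991.

\bibitem[Vla25]{Vla25}
A.~Vladu.
Breaking the barrier of self-concordant barriers: Faster interior point methods for M-matrices. In \emph{STOC}, 2025. We refer to arXiv:2504.20619.

\end{thebibliography}

\end{document}
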